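# A sharp and simultaneous form of the $c_0$-theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal's $c_0$-theorem is sharpened to an exact inequality and extended to families of sequences. For a weak-Cauchy sequence, let $\kappa\le\infty$ be the infimum, over its convex block bases $(u_j)$, of $\sup_{n,\pm}\|\sum_{j\le n}\pm(u_{j+1}-u_j)\|$.

> **Theorem.** Every non-trivial weak-Cauchy sequence in a real or complex Banach space has a basic subsequence $(b_j)$ such that the oscillation of $\sum c_j$ is at most $(2/\kappa)\liminf_n\|\sum_{j\le n}c_jb_j\|$ whenever this lower limit is finite. No subsequence admits a smaller constant.

Rosenthal's theorem is the case $\kappa=\infty$. The inequality holds jointly for any finite number of sequences, which gives:

> **Corollary.** If $B$ does not contain $c_0$, then finitely many weak-Cauchy sequences in $B$, with limits independent modulo $B$, have a common subsequence that is jointly strongly summing.

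For countably many sequences this is false. After a change of basis, however, a countable family splits into two families for which it holds.

## 1. Introduction

How well can a subsequence of a weak-Cauchy sequence control the series of its coefficients? Can several sequences be controlled at the same time?

A weak-Cauchy sequence is *non-trivial* if it does not converge weakly. A weak-Cauchy basic sequence $(b_j)$ is *strongly summing*, or (s.s.), if $\sum c_j$ converges whenever $\sum c_jb_j$ has bounded partial sums. Our starting point is the following theorem of Rosenthal [R2], [R3].

**Theorem 1.0.** *A non-trivial weak-Cauchy sequence has an (s.s.) subsequence, unless it has a convex block basis equivalent to the summing basis.*

Let $B$ be a real or complex Banach space, and let $B_1^{**}$ be the space of weak\* limits in $B^{**}$ of sequences from $B$. Put
$$\operatorname{unc}(u_j)=\sup_{n,\pm}\Big\|\sum_{j=1}^n\pm(u_{j+1}-u_j)\Big\|,\qquad 
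\kappa(z)=\inf\{\operatorname{unc}(u_j):u_j\in B,\ u_j\to z\text{ weak}^*\}.$$
Then $\kappa$ is a seminorm on $B_1^{**}$ which may take the value $\infty$, and $\kappa(z)\ge\operatorname{dist}(z,B)$. Write $B_D^{**}=\{z:\kappa(z)<\infty\}$.

It is known that a non-trivial weak-Cauchy sequence has a convex block basis equivalent to the summing basis exactly when its limit lies in $B_D^{**}$. Also, $B_D^{**}=B$ exactly when $B$ does not contain $c_0$. See [BP], [HOR] and [R3, §3]. The seminorm $\kappa$ is a form of the quotient $D$-seminorm of [R4], and a relative of the unconditionality constant of [GKS].

For a scalar sequence, let $\operatorname{osc}_n\sigma_n=\lim_m\sup_{i,j\ge m}|\sigma_i-\sigma_j|$. Our first result shows that the two alternatives of Theorem 1.0 are measured by reciprocal numbers.

**Theorem 1.1.** *Let $(x_n)$ be a non-trivial weak-Cauchy sequence with limit $z$. It has a basic subsequence $(b_j)$ such that*
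$$\operatorname{osc}_n\sum_{j=1}^nc_j\ \le\ \frac{2}{\kappa(z)}\,\liminf_{n\to\infty}\Big\|\sum_{j=1}^nc_jb_j\Big\|\tag{1}$$
*for all scalars for which the lower limit is finite. If $\kappa(z)<\infty$, no sequence converging weak\* to $z$ satisfies (1) with a smaller constant.*

Theorem 1.0 is the case $\kappa(z)=\infty$. To treat several sequences we use the dual description of strong summing.

**Definition.** Let $(b^k_j)_j$, $k\in I$, be finitely or countably many weak-Cauchy sequences, with joint closed span $Y$. The family is *jointly (s.s.)* if there are $s^k_m\in Y^*$ with
$$s^k_m(b^l_j)=\begin{cases}1&\text{if }l=k\text{ and }j\ge m,\\0&\text{otherwise,}\end{cases}$$
such that $(s^k_m)_m$ is weak-Cauchy in $Y^*$ for every $k$.

Each $(s^k_m)_m$ is then weak\* null. Suppose that a series $\sum c^k_jb^k_j$, enumerated in any order, has bounded partial sums, with weak\* cluster point $y^{**}$. Then $\sum_{j<m}c^k_j=y^{**}(s^k_1-s^k_m)$, so every series $\sum_jc^k_j$ converges. For one basic sequence the definition is equivalent to (s.s.), by this observation and [R3, Proposition 1.4].

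The main result is the following.

**Theorem 1.2.** *Let $(x^k_n)_n$, $1\le k\le d$, be weak-Cauchy sequences whose limits $z_1,\dots,z_d$ are linearly independent modulo $B$. There are $n_1<n_2<\cdots$ such that the vectors $b^k_j=x^k_{n_j}$ have the following properties.*

(a) *The sequence $b^1_1,\dots,b^d_1,b^1_2,\dots,b^d_2,\dots$ is basic.*

(b) *If $M=\liminf_n\|\sum_{j\le n}\sum_kc^k_jb^k_j\|$ is finite, then the sequence $\sigma_n=\sum_{j\le n}\sum_kc^k_jz_k$ is bounded, and any two of its cluster points satisfy*
$$\kappa(\sigma-\sigma')\le2M.$$

(c) *Either the family $(b^k_j)$ is jointly (s.s.), or some non-trivial linear combination of the given sequences has a convex block basis equivalent to the summing basis. These alternatives are mutually exclusive.*

Applying Theorem 1.0 to each sequence does not give this result, since there need be no bounded projections onto the spans of the individual sequences. In fact the extension of (c) to countably many sequences is false. The next theorem shows how much of it survives.

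**Theorem 1.3.** *Let $(x^k_n)_n$, $k=1,2,\dots$, be weak-Cauchy sequences whose limits $z_k$ are linearly independent modulo $B_D^{**}$. Let $Z$ be the linear span of the $z_k$, and define linear maps $T_n:Z\to B$ by $T_nz_k=x^k_n$.*

(a) *The space $Z$ has an algebraic basis which is the union of two sets $A_1,A_2$ with the following property. For $i=1,2$, the sequences $(T_nz)_n$, $z\in A_i$, have subsequences forming a jointly (s.s.) family.*

(b) *Two sets cannot be replaced by one. There is an example, in a separable space not containing $c_0$, in which no jointly (s.s.) family has limits spanning $Z$.*

We do not assert that the infinite families in (a) form basic sequences.

**Corollary 1.1.** *A Banach space $B$ does not contain $c_0$ if and only if every finite family of weak-Cauchy sequences in $B$, with limits independent modulo $B$, has a common subsequence that is jointly (s.s.).*

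Let $\nu(X)=\dim X_1^{**}/X$, so that $X$ is weakly sequentially complete exactly when $\nu(X)=0$. We do not distinguish between infinite dimensions.

**Corollary 1.2.** *If $B$ does not contain $\ell^1$, then*
$$\dim B_1^{**}/B_D^{**}=\max\{\nu(Y^*):Y\text{ a closed subspace of }B\}.$$

The case in which both sides vanish is Rosenthal's characterization of property $(u)$ in [R3, Corollary 1.5].

The proof in [R3, §4] contains an estimate of order $1/\kappa$ for coefficients, taken with respect to the differences $b_j-b_{j-1}$, which vanish infinitely often. General coefficients are reached there by a qualitative argument from [Be]. Later refinements of Theorem 1.0 are due to Argyros and Gasparis [AG, §5], who relate it to dichotomies for weakly null sequences, and to Argyros and Kanellopoulos [AK], who give an ordinal-index version. We know of no earlier determination of the constant in (1), and of no version for families. Sharp constants in neighbouring principles were found by Behrends [Beh] for the real $\ell^1$-theorem, and by Zhu [Zh] for Elton's theorem.

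Section 2 reduces the positive results to a selection theorem, which is proved in Section 3. The proof follows Rosenthal's plan of witnessing a transfinite invariant along a subsequence. The invariant is new: the oscillations of [KL] and [R3] are replaced by one convex set of functionals, closed in two topologies. Section 4 contains the example.

## 2.

Let $K$ be the unit ball of $B^*$ with its weak\* topology. We regard elements of $B^{**}$ as functions on $K$, so that
$$\operatorname{unc}(u_j)=\sup_{t\in K}\sum_j|\operatorname{Re}t(u_{j+1}-u_j)|.$$
For a closed subspace $Y$ of $B$ we identify $Y^{**}$ with $Y^{\perp\perp}$. A *convex block basis* of a sequence consists of convex combinations taken over successive finite sets of indices.

The first two lemmas are standard.

**Lemma 2.1.** *Let $x_n\to z$ weak\*. Let $(h_n)$ be a uniformly bounded sequence of continuous real functions on $K$ such that $h_n\to\operatorname{Re}z$ pointwise and $\sum|h_{n+1}-h_n|\le\lambda$. For each $\varepsilon>0$, the sequence $(x_n)$ has a convex block basis $(u_j)$ with $\operatorname{unc}(u_j)\le\lambda+\varepsilon$.*

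*Proof.* The sequence $(h_n-\operatorname{Re}x_n)$ is weakly null in $C(K)$. By Mazur's theorem there are convex block bases $(\bar h_j)$ and $(u_j)$, formed with the same coefficients, such that $\|\bar h_j-\operatorname{Re}u_j\|_\infty<\varepsilon2^{-j-1}$.

Each finite sum $\sum_j|\bar h_{j+1}-\bar h_j|$ is at most an average of sums $\sum_j|h_{i_{j+1}}-h_{i_j}|$, where $i_j$ belongs to the $j$th block. It is therefore at most $\lambda$. ∎

Thus $\kappa(z)$ can be computed from the convex block bases of any one sequence converging to $z$. In particular, it does not change when $B$ is replaced by a subspace containing that sequence. We may therefore assume that $B$ is separable in Theorems 1.1, 1.2 and 1.3(a).

**Lemma 2.2.** *Let $(y_m^*)$ be weak\* null and weak-Cauchy in $Y^*$. Then $z(y_m^*)\to0$ for every $z\in Y_D^{**}$.*

*Proof.* Write $z=\sum y_j$ weak\*, where $\sum y_j$ is weakly unconditionally Cauchy in $Y$. The map $y^*\mapsto(y^*(y_j))_j$ is a bounded operator into $\ell^1$. By Schur's theorem the images of the $y_m^*$ converge in norm, and their limit must be zero. ∎

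We now describe the selection theorem. Let $B$ be separable. Let $Z\subset B^{**}$ be a linear space of at most countable dimension with $Z\cap B=\{0\}$, and let $T_n:Z\to B$ be linear maps with $T_nz\to z$ weak\*. We norm $Z$ by
$$|z|=\operatorname{dist}(z,B),$$
and write $Z'$ for its algebraic dual. We call $\ell\in Z'$ *dominated* if $|\ell(z)|\le\kappa(z)$ for all $z\in Z$.

The selection proceeds in stages, starting from $N_0=Z$. At stage $m$ we are given an arbitrary finite-dimensional subspace $F_m\subset N_{m-1}$ and an arbitrary finite set $L_m$ of dominated functionals. We respond with an integer $n_m>n_{m-1}$ and a subspace $N_m\subset N_{m-1}$ of finite codimension in $Z$. The space $N_m$ is annihilated by $L_m$ and meets
$$E_m=F_1\oplus\cdots\oplus F_m$$
only in $0$. Later data may depend on earlier responses.

Put $E=\bigcup E_m$, and let $P_m:E\to E_m$ be the projection annihilating all $F_j$ with $j>m$. Let $S_m=T_{n_m}|_{E_m}$, and let $Y$ be the closed span of the spaces $S_mE_m$.

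**Theorem 2.3.** *The responses can be chosen so that the following statements hold.*

(a) *On finite sums with $a_j\in E_j$, the formula*
$$R_m\Big(\sum_jS_ja_j\Big)=P_m\sum_{j\ge m}a_j$$
*is unambiguous, and it defines an operator $R_m:Y\to E_m$ of norm at most $8$.*

(b) *For every $\ell\in\bigcup_iL_i$ and every $y^{**}\in Y^{**}$,*
$$\operatorname{osc}_m\,y^{**}(\ell\circ R_m)\le2\|y^{**}\|.$$

(c) *If $F_1=Z$, the spaces $S_jZ$ form a Schauder decomposition of $Y$.*

*Proof of Theorem 1.2.* Let $Z$ be the span of $z_1,\dots,z_d$, and put $T_nz_k=x^k_n$. Take $F_1=Z$ and $F_m=0$ for $m>1$. Choose the $L_m$ so that their union is dense in the set of dominated functionals.

The maps $S_j$ are uniformly bounded, and $a_j=(R_j-R_{j+1})\sum_iS_ia_i$. Together with Theorem 2.3(a) and (c), this proves (a).

By the Hahn–Banach theorem, $\kappa(z)$ is the supremum of $|\ell(z)|$ over the dominated $\ell$. This also holds when $\kappa(z)=\infty$: use functionals vanishing on $Z\cap B_D^{**}$.

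For $y^{**}\in Y^{**}$, the sequence $(R_m^{**}y^{**})$ is bounded in $Z$. By Theorem 2.3(b), any two of its cluster points satisfy
$$\kappa(\zeta-\zeta')\le2\|y^{**}\|.\tag2$$
In the situation of (b), choose a weak\* cluster point $y^{**}$ of the partial sums with $\|y^{**}\|\le M$. Then $\sigma_m=R_1^{**}y^{**}-R_{m+1}^{**}y^{**}$, so (2) proves (b).

Suppose that $Z\cap B_D^{**}=\{0\}$. Then (2) shows that $(R_m^{**}y^{**})$ converges for every $y^{**}$. The coordinates of $R_m$ are therefore the functionals $s^k_m$ required in the definition of a jointly (s.s.) family.

Otherwise some non-zero $z=\sum\alpha_kz_k$ belongs to $B_D^{**}$, and $(T_nz)$ has a convex block basis equivalent to the summing basis. In this case the family cannot be jointly (s.s.), because $z(s^k_m)=\alpha_k$ would contradict Lemma 2.2. ∎

*Proof of Theorem 1.1.* Inequality (1) is the case $d=1$ of Theorem 1.2.

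For sharpness, let $b_j\to z$ weak\* and let $\varepsilon>0$. Choose a convex block basis $(u_i)$ of $(b_j)$ with $\operatorname{unc}(u_i)\le\kappa(z)+\varepsilon$. Expand
$$(u_1-u_2)-(u_3-u_4)+(u_5-u_6)-\cdots$$
as a series $\sum c_jb_j$. At the end of each even block, its partial sum has norm at most $\kappa(z)+\varepsilon$. The partial sums of $\sum c_j$ take each of the values $1$ and $-1$ infinitely often. Hence any constant valid in (1) is at least $2/(\kappa(z)+\varepsilon)$. ∎

*Proof of Theorem 1.3(a).* Here $\kappa=\infty$ on $Z\setminus\{0\}$, so every functional is dominated.

Consider first one run of the selection. When $F_i$ is given, choose a basis of it. For each vector $a$ in that basis, choose $\phi_a\in Z'$ equal to $1$ at $a$ and to $0$ at the other chosen basis vectors of $E_i$. Let $L_m$ consist of the functionals $m\phi_a$ for all $a$ chosen up to stage $m$.

If $a\in F_i$, then $\phi_a$ vanishes on $N_i$, and hence on all later blocks. Thus the $\phi_a$ are the coordinate functionals of the resulting basis of $E$. Apply Theorem 2.3(b) to arbitrarily large multiples of $\phi_a$. It shows that $(\phi_a\circ R_m)_{m\ge i}$ is weak-Cauchy. Consequently the sequences $(S_ja)_{j\ge i}$, where $a$ runs through the chosen bases of all the $F_i$, form a jointly (s.s.) family.

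Now make two runs, taking their stages alternately. It suffices to arrange that their spaces $E$ are algebraically complementary in $Z$.

Let $(U,N)$ be the current pair $(E_m,N_m)$ of the run which is about to move, and let $(U',N')$ be that of the other run. We maintain the conditions
$$U\cap U'=\{0\},\qquad U+U'+N=Z,$$
which hold initially. Choose a finite-dimensional space $G$ with $G+N'=Z$ which contains the next vector $z_k$ in the given list. Since $N$ maps onto $Z/(U+U')$, there is a finite-dimensional $F\subset N$ with
$$U\oplus U'\oplus F=U+U'+G.$$
Use $F$ as the next block of the moving run. Since $G+N'=Z$, the required conditions now hold for the other run. Every $z_k$ is eventually included in $U+U'$, which completes the proof. ∎

Corollary 1.1 follows from Theorem 1.2(c). For the converse implication, apply Lemma 2.2 to the summing basis of a copy of $c_0$.

*Proof of Corollary 1.2.* Put $d=\dim B_1^{**}/B_D^{**}$. Theorems 1.2 and 1.3(a) give a jointly (s.s.) family of $d$ sequences, say with span $Y$ and limits $z_l$. When $d=\infty$, use an infinite one of the two sets $A_i$.

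The limits $\Phi_k\in Y^{***}$ of the sequences $(s^k_m)_m$ vanish on $Y$ and satisfy $\Phi_k(z_l)=\delta_{kl}$. They are therefore independent modulo $Y^*$, and $\nu(Y^*)\ge d$.

Conversely, let $Y$ be any closed subspace. Suppose that $r<\infty$ weak-Cauchy sequences in $Y^*$ have limits $\Phi_1,\dots,\Phi_r$ independent modulo $Y^*$. After subtracting their weak\* limits, we may assume that these sequences are weak\* null. Choose $y_l^{**}\in Y^{**}$ with $\Phi_k(y_l^{**})=\delta_{kl}$.

By Goldstine's theorem, some bounded sequence in $Y$ converges to $y_l^{**}$ on the countably many functionals in our sequences. By the $\ell^1$-theorem [R1], [Do], it has a weak-Cauchy subsequence. The limit $z_l$ of this subsequence still satisfies $\Phi_k(z_l)=\delta_{kl}$. Lemmas 2.1 and 2.2 show that $z_1,\dots,z_r$ are independent modulo $B_D^{**}$. Thus $r\le d$. ∎

## 3.

We keep the setting of Theorem 2.3. Give $Z'$ the topology of pointwise convergence. This topology is metrizable, and every pointwise bounded sequence has a convergent subsequence. For $t\in B^*$, define $\hat t\in Z'$ by $\hat t(z)=z(t)$.

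**Definition.** On $K\times Z'\times Z'$, let $\tau_1$ and $\tau_2$ be the metrizable topologies obtained by pulling back the product topology under the respective maps
$$(t,p,q)\mapsto(t,p+\hat t,q),\qquad(t,p,q)\mapsto(t,p,q+\hat t).$$
Put $\Gamma_0=K\times\{0\}\times\{0\}$. Let $\Gamma_{\alpha+1}$ be the $\tau_1$-closure of $\Gamma_\alpha$ when the ordinal $\alpha$ is even, and its $\tau_2$-closure when $\alpha$ is odd. Take unions at limit ordinals. Let $\Gamma$ be the eventual value of these sets. The *rank* of $\gamma\in\Gamma$ is the least $\alpha$ with $\gamma\in\Gamma_\alpha$.

Thus $\Gamma$ is the smallest set which contains $\Gamma_0$ and is closed in both topologies. It is convex, because closures and increasing unions preserve convexity.

By minimality, $\Gamma$ is invariant under multiplication by scalars of modulus one. It is also invariant under the interchange of $p$ and $q$, which interchanges the two topologies. Minimality also gives
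$$|(p+q+\hat t\,)(z)|\le\|z\|\qquad((t,p,q)\in\Gamma,\ z\in Z),\tag3$$
since this condition holds on $\Gamma_0$ and is closed in both topologies.

**Theorem 3.1.** *If $\ell$ is dominated, then $(0,\ell/2,-\ell/2)\in\Gamma$.*

*Proof.* The set
$$C=\{\ell\in Z':(0,\ell/2,-\ell/2)\in\Gamma\}$$
is closed and absolutely convex. Averaging $(t,p,q)$ with $(-t,-q,-p)$ shows that $p-q\in C$ for every $(t,p,q)\in\Gamma$.

Put $\lambda(z)=\sup_{\ell\in C}|\ell(z)|$. By the bipolar theorem, $C=\{\ell:|\ell|\le\lambda\}$. It therefore suffices to prove that $\kappa\le\lambda$.

Let $Z_0=\{z:\lambda(z)<\infty\}$, and choose an algebraic complement $Z_1$ of $Z_0$. If $\ell$ vanishes on $Z_0$, then all its multiples belong to $C$. For $(t,p,q)\in\Gamma$ and $0<\theta<1$, we thus have
$$(1-\theta)(t,p,q)+\theta(0,\ell/\theta,-\ell/\theta)\in\Gamma.$$
Letting $\theta\to0$ gives
$$(t,p+\ell,q-\ell)\in\Gamma\qquad\text{whenever }\ell|_{Z_0}=0.\tag4$$

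Fix $z\in Z_0$. For $t\in K$, put $f(t)=\operatorname{Re}z(t)$ and
$$v(t)=\sup\{\operatorname{Re}(p-q)(z):(t,p,q)\in\Gamma\}.$$
Then $0\le v\le\lambda(z)$ and $v(-t)=v(t)$.

We claim that $v+f$ is upper semi-continuous. Let $t_r\to t$, and suppose that $(v+f)(t_r)\to\mu$. Choose $(t_r,p_r,q_r)\in\Gamma$ with $\operatorname{Re}(p_r-q_r)(z)>v(t_r)-1/r$. By (4), we may assume that $p_r-q_r$ vanishes on $Z_1$.

The sequence $(p_r-q_r)$ is then pointwise bounded. By (3), so is $(p_r+q_r)$. Along a subsequence, therefore, $p_r+\hat t_r\to p$ and $q_r\to q$ for some $p,q\in Z'$. Since $\Gamma$ is $\tau_1$-closed, $(t,p-\hat t,q)\in\Gamma$. Hence
$$v(t)+f(t)\ge\operatorname{Re}(p-q)(z)=\mu.$$
This proves the claim. Replacing $t$ by $-t$ shows that $v-f$ is also upper semi-continuous.

We finish as in [R3, Theorem 3.5]. The functions
$$g^\pm=\tfrac12(\lambda(z)-v\pm f)$$
are bounded and lower semi-continuous. By Baire's theorem, they are increasing limits of continuous functions $g_n^\pm$. We have $0\le g^++g^-\le\lambda(z)$. Given $\varepsilon>0$, compactness lets us discard finitely many terms so that $g_1^++g_1^->-\varepsilon$ on $K$.

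Then $h_n=g_n^+-g_n^-$ converges pointwise to $f$, and
$$\sum_n|h_{n+1}-h_n|\le(g^++g^-)-(g_1^++g_1^-)\le\lambda(z)+\varepsilon.$$
Lemma 2.1 gives $\kappa(z)\le\lambda(z)$. ∎

*Proof of Theorem 2.3.* Let $\gamma=(t,p,q)\in\Gamma$ have positive rank. Fix $i(\gamma)\in\{1,2\}$ and a sequence $(t_r,p_r,q_r)$ of elements of smaller rank converging to $\gamma$ in $\tau_{i(\gamma)}$. Passing to a subsequence, assume that $\hat t_r-\hat t$ converges to some $\psi_\gamma\in Z'$. Then $t_r\to t$ weak\*, and
$$(\hat t_r-\hat t,\ p_r,\ q_r)\longrightarrow
\begin{cases}(\psi_\gamma,\ p-\psi_\gamma,\ q)&\text{if }i(\gamma)=1,\\(\psi_\gamma,\ p,\ q-\psi_\gamma)&\text{if }i(\gamma)=2.\end{cases}\tag5$$

**The construction.** Put $\varepsilon_m=2^{-m-4}$. Along with $n_m$ and $N_m$, we construct increasing finite sets $G_m\subset\Gamma$ and $H_m\subset B^*$, starting with empty sets. Write $Y_{m-1}=\sum_{j<m}S_jE_j$. Stage $m$ has four steps.

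*Step 1.* Choose a finite set $\Lambda_m$ of functionals of norm at most one on $(Z,|\cdot|)$ such that
$$|a|\le2\max_{\phi\in\Lambda_m}|\phi(a)|\qquad(a\in E_m).$$
For $\phi\in\Lambda_m$, the functional $y+a\mapsto\phi(a)$ has norm at most one on the finite-dimensional space $Y_{m-1}\oplus E_m\subset B^{**}$. By Helly's theorem there is $t_\phi\in B^*$, with $\|t_\phi\|\le2$, which vanishes on $Y_{m-1}$ and satisfies $\hat t_\phi=\phi$ on $E_m$.

*Step 2.* For each $\gamma=(t,p,q)\in G_{m-1}$ of positive rank, choose a term $\gamma^m=(t^m,p^m,q^m)$ of its fixed approximating sequence. Take it so far out that
$$\|(t^m-t)\circ S_j\|\le\varepsilon_m/m\qquad(j<m),\tag6$$
and that each of the three functionals in (5) is within $\varepsilon_m$ of its limit in the norm of $E_m^*$.

Form $G_m$ by adding to $G_{m-1}$ these elements $\gamma^m$ and the elements $(0,\ell/2,-\ell/2)$, $\ell\in L_m$. The latter belong to $\Gamma$ by Theorem 3.1.

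*Step 3.* Form $H_m$ by adding to $H_{m-1}$ the functionals $t_\phi$, the first coordinates of the elements of $G_m$, and a finite subset of $K$ which is $2$-norming for $Y_{m-1}$. Let $N_m$ be the common kernel in $N_{m-1}$ of

- the functionals in $\Lambda_m$;
- the functionals $\hat t$, for $t\in H_m$;
- the functionals $p,q$ and, when defined, $\psi_\gamma$, for $\gamma=(t,p,q)\in G_m$.

Since $N_m$ is annihilated by $\Lambda_m$, we have $N_m\cap E_m=\{0\}$. Since it contains all later blocks, we also have $\|P_m\|\le2$.

*Step 4.* Choose $n_m>n_{m-1}$ so large that
$$|t(T_{n_m}a)-\hat t(a)|\le\varepsilon_m|a|\qquad(t\in H_m,\ a\in E_m).\tag7$$

**Proof of (a).** Let $y=\sum S_ja_j$ be a finite sum, and put $r_m=P_m\sum_{j\ge m}a_j$. If $t\in H_m$, then $\hat t$ vanishes on the blocks after the $m$th. Thus (7) gives
$$\Big|t\Big(\sum_{j\ge m}S_ja_j\Big)-\hat t(r_m)\Big|\le\sum_{j\ge m}\varepsilon_j|a_j|.\tag8$$
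Put $\rho=\max_m|r_m|$. Since $a_j=r_j-P_jr_{j+1}$, we have $|a_j|\le3\rho$. Applying (8) to the functionals $t_\phi$, $\phi\in\Lambda_m$, gives
$$|r_m|\le4\|y\|+2\sum_j\varepsilon_j|a_j|\le4\|y\|+\tfrac38\rho.$$
Therefore
$$|r_m|\le8\|y\|,\qquad|a_j|\le24\|y\|.\tag9$$
This proves (a).

**Proof of (c).** If $F_1=Z$, then $Z$ is finite-dimensional, so $|\cdot|$ is equivalent to the bidual norm on $Z$. Apply (8) to the norming set for $Y_{m-1}$, and use (9). This bounds $\|\sum_{j<m}S_ja_j\|$ by a constant multiple of $\|y\|$, with the constant independent of $m$.

**Proof of (b).** Put $G=\bigcup G_m$. Each functional used to define $N_m$ factors through $P_m$ on $E$, so it belongs to $E^*$.

Fix $\gamma=(t,p,q)\in G$ of positive rank. The element $\gamma^m$ is defined for all large $m$. The three errors in Step 2 vanish on $N_m$, so they have norm at most $2\varepsilon_m$ on all of $E$. Hence $(p^m,q^m)$ converges in the norm of $E^*\times E^*$ to the limit displayed in (5).

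Use (6) for the indices $j<m$, and apply (8) to both $t^m$ and $t$. Together with (9), this gives
$$\|(t^m-t)|_Y-\psi_\gamma\circ R_m\|
\le24\varepsilon_m+48\sum_{j\ge m}\varepsilon_j+8\varepsilon_m\longrightarrow0.\tag{10}$$

Now fix $y^{**}\in Y^{**}$ and two free ultrafilters $\mathcal U_1,\mathcal U_2$ on $\mathbb N$. Define $\zeta_1,\zeta_2\in E^{**}$ by
$$\zeta_i(\phi)=\lim_{\mathcal U_i}y^{**}(\phi\circ R_m).$$
For $\gamma=(t,p,q)\in G$, put
$$I(\gamma)=\operatorname{Re}\big(y^{**}(t|_Y)+\zeta_1(p)+\zeta_2(q)\big).$$

Suppose that $\gamma$ has positive rank, and let $i=i(\gamma)$. By (10), $y^{**}(t^m|_Y)$ tends along $\mathcal U_i$ to $y^{**}(t|_Y)+\zeta_i(\psi_\gamma)$. By the norm convergence of $(p^m,q^m)$, the sum $\zeta_1(p^m)+\zeta_2(q^m)$ tends to $\zeta_1(p)+\zeta_2(q)-\zeta_i(\psi_\gamma)$. Consequently
$$I(\gamma)=\lim_{\mathcal U_i}I(\gamma^m).$$

Each $\gamma^m$ belongs to $G$ and has smaller rank than $\gamma$. At rank zero we have $I(\gamma)\le\|y^{**}\|$. Transfinite induction gives the same inequality throughout $G$. Taking $\gamma=(0,\ell/2,-\ell/2)$ yields
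$$\operatorname{Re}(\zeta_1(\ell)-\zeta_2(\ell))\le2\|y^{**}\|.$$
Finally, multiply $y^{**}$ by scalars of modulus one and vary the ultrafilters. This proves (b). ∎

## 4.

We now prove Theorem 1.3(b). The first ingredient is a tree space in which sums along branches are bounded, an idea familiar from the preduals of James tree spaces; compare [GM]. We then attach copies of this space closer and closer to one fixed weak-Cauchy sequence.

If the unit ball of a normed space of functions is pointwise compact, then that space is isometrically the dual of the closed span of the evaluations. We call this span its *predual*.

We also use three standard consequences of [BP]. Every operator from $c_0$ into a space not containing $c_0$ is compact. An $\ell^1$-sum of spaces not containing $c_0$ does not contain $c_0$. If neither a closed subspace nor the quotient by it contains $c_0$, then the whole space does not contain $c_0$.

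Let $V$ be the space of scalar sequences $g$ for which
$$\|g\|_V=\max\Big\{\|g\|_\infty,\ \sup_{n_0<\cdots<n_k}\Big(\sum_{i=1}^k|g(n_i)-g(n_{i-1})|^2\Big)^{1/2}\Big\}$$
is finite. Every element of $V$ converges. The predual $X$ of $V$ is isomorphic to the dual of James's quasi-reflexive space [J], so it does not contain $c_0$.

Let $\mathcal T$ be the tree of finite sequences of integers
$$s=(n_1<n_1'<\cdots<n_k<n_k'),$$
including the empty sequence. Call $k=|s|$ the *level* of $s$. Write $e_{s,n}$ for evaluation at $(s,n)\in\mathcal T\times\mathbb N$, and define
$$u_\emptyset=0,\qquad u_{s^\frown(n,n')}=u_s+e_{s,n'}-e_{s,n}.$$
Let $W$ be the predual of the space of functions $h$ on $\mathcal T\times\mathbb N$ for which
$$\|h\|_{W^*}=\sup_{s\in\mathcal T}\max\{\|h(s,\cdot)\|_V,\ |h(u_s)|\}$$
is finite.

**Lemma 4.1.** *The space $W$ does not contain $c_0$.*

*Proof.* Restriction to levels less than $k$ defines a contractive projection on $W$. Its range is isomorphic to an $\ell^1$-sum of copies of $X$, so the projection is compact on any copy of $c_0$.

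Suppose that $W$ contains $c_0$. A perturbation argument then gives a normalized sequence $(x_i)$ equivalent to the $c_0$-basis, where $x_i$ is finitely supported on levels in $[k_i,k_{i+1})$ and $k_1<k_2<\cdots$. Choose $h_i$ supported on these levels, with $\|h_i\|\le2$ and $h_i(x_i)=1$.

For $|r|=k_i$, let $h_{i,r}$ be the restriction of $h_i$ to the nodes extending $r$. Multiply it by a scalar of modulus one so that $h_{i,r}(x_i)\ge0$. Then $\sum_rh_{i,r}(x_i)\ge1$. A branch passes through at most one such $r$, so the pointwise sum of any subfamily of $(h_{i,r})_r$ has norm at most $2$.

Fix $N$, and let $\epsilon_1,\dots,\epsilon_N$ be independent random signs. Starting with $g_0=0$, define
$$A_i=\{r:|r|=k_i,\ |g_{i-1}(u_r)|\le4\sqrt N\},\qquad
g_i=g_{i-1}+\epsilon_i\sum_{r\in A_i}h_{i,r}.$$
If $s$ extends $r$ and $|r|=k_i$, then $g_{i-1}(u_s)=g_{i-1}(u_r)$. Induction therefore gives $|g_i(u_s)|\le4\sqrt N+2$ for all $s$. Hence $\|g_N\|\le4\sqrt N+2$.

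For each fixed $r$, the sequence $(g_i(u_r))_i$ is a martingale with differences bounded by $2$. By Chebyshev's inequality, a node $r$ of level $k_i$ belongs to $A_i$ with probability at least $3/4$. Thus
$$\mathbb E\,g_N\Big(\sum_{i=1}^N\epsilon_ix_i\Big)=\sum_{i=1}^N\sum_r\mathbb P(r\in A_i)\,h_{i,r}(x_i)\ge\frac{3N}4.$$
For some choice of signs, it follows that $\|\sum_{i\le N}\epsilon_ix_i\|\ge3N/(16\sqrt N+8)$. This is impossible for a $c_0$-basis when $N$ is large. ∎

Let $B$ be the predual of the space of tuples $t=(g,h_1,h_2,\dots)$, with $g\in V$ and $h_j\in W^*$, for which
$$\|t\|=\max\Big\{\|g\|_V,\ \sup_j\frac{\|h_j\|_{W^*}}j,\ \sup_{j,s,n}j\,|h_j(s,n)-g(n)|\Big\}$$
is finite. Denote by $b_n$, $e^j_{s,n}$ and $u^j_s$ the elements of $B$ which send $t$ to $g(n)$, $h_j(s,n)$ and $h_j(u_s)$, respectively. The space $B$ is separable, and
$$\|e^j_{s,n}-b_n\|\le1/j,\qquad\|u^j_s\|\le j.\tag{11}$$
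The sequences $(b_n)_n$ and $(e^j_{s,n})_n$ are weak-Cauchy. Let their limits be $z$ and $z^j_s$, and let $Z$ be the linear span of all these limits.

**Lemma 4.2.** *The space $B$ does not contain $c_0$. The elements $z$ and $z^j_s$ are linearly independent modulo $B$.*

*Proof.* Let $\|g\|_V\le1$, and fix $j$. Define a step function $g_j$ by starting at $g(1)$ and keeping its value constant until $g(n)$ differs from that value by more than $1/j$. At that point reset the value to $g(n)$, and continue.

Then $\|g_j-g\|_\infty\le1/j$. The jumps of $g_j$ exceed $1/j$ in modulus, and the sum of their squared moduli is at most one. Thus $g_j$ has total variation at most $j$.

Setting $h_j(s,n)=g_j(n)$ gives $\|h_j\|_{W^*}\le j$. Hence $g$ extends to an element of the unit ball of $B^*$, and $[b_n]$ is isometric to $X$.

The annihilator of $[b_n]$ consists of the tuples with $g=0$. Its norm is
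$$\sup_j\max\{j^{-1}\|h_j\|_{W^*},\ j\|h_j\|_\infty\}.$$
Thus $B/[b_n]$ is an $\ell^1$-sum of spaces isomorphic to $W$. Lemma 4.1 proves the first assertion.

For the second, suppose that a finite combination $\alpha z+\sum\alpha^j_sz^j_s$ belongs to $B$. Fix $(j,s)$, and take the functional whose row $h_j(s,\cdot)$ is $1_{[m,\infty)}$ and whose other entries vanish. As $m\to\infty$, these functionals are bounded and weak\* null. Testing the combination against them gives $\alpha^j_s=0$.

Next take $g$ and all the rows $h_j(s,\cdot)$ equal to $1_{[m,\infty)}$. The same argument gives $\alpha=0$. ∎

Since $B_D^{**}=B$, our countable family satisfies the hypothesis of Theorem 1.3.

**Proposition 4.3.** *Let $Y$ be a closed subspace of $B$ with $Z\subset Y^{**}$. If $(y_m^*)$ is weak\* null and weak-Cauchy in $Y^*$, then $z(y_m^*)\to0$.*

*Proof.* Otherwise we may assume that $\|y_m^*\|\le1$ and $|z(y_m^*)|\to\delta>0$. Fix $j>2/\delta$.

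We construct $x_k\in Y$, convex combinations $U_k$ of the vectors $u^j_s$, and integers $m_1<m_1'<m_2<\cdots$ such that
$$\|x_k-U_k\|\le1-2^{-k},\tag{12}$$
$$|y_m^*(x_k-x_{k-1})|<2^{-k}\qquad(m\le m_{k-1}'),\tag{13}$$
$$|y_{m_k}^*(x_k)|>\delta/2,\qquad|y_{m_k'}^*(x_k)|<2^{-k}.\tag{14}$$
Start with $x_0=U_0=0$ and $m_0'=0$.

Suppose that $U_{k-1}=\sum_s\mu_su^j_s$, and put $v_n=\sum_s\mu_se^j_{s,n}$. This sequence converges weak\* to some $z'\in Z$, and (11) gives $\|z'-z\|\le1/j$. In particular, $\liminf_m|z'(y_m^*)|>\delta/2$.

Since $z'\in Y^{**}$, the image of $(v_n)$ in $B/Y$ is weakly null. By Mazur's theorem, there are a convex block basis $(\bar v_r)$ of $(v_n)$ and vectors $y_r\in Y$ with $\|\bar v_r-y_r\|\to0$. Thus $y_r\to z'$ weak\*.

For $r<r'$, consider
$$U_k=U_{k-1}+\bar v_{r'}-\bar v_r,\qquad x_k=x_{k-1}+y_{r'}-y_r.$$
If $r$ is large enough, then for every $r'>r$ the vector $U_k$ is a convex combination of vectors $u^j_{s^\frown(n,n')}$, and (12) and (13) hold. Fix such an $r$.

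Since $(y_m^*)$ is weak\* null, we can choose $m_k>m_{k-1}'$ with
$$|y_{m_k}^*(x_{k-1}-y_r)+z'(y_{m_k}^*)|>\delta/2.$$
Take $r'$ large enough to obtain the first inequality in (14). Then take $m_k'>m_k$ large enough to obtain the second. This completes the construction.

By (11) and (12), the sequence $(x_k)$ is bounded. Let $y^{**}$ be a weak\* cluster point of it. Conditions (13) and (14) give
$$|y^{**}(y_{m_k}^*)|\ge\delta/2-2^{-k},\qquad|y^{**}(y_{m_k'}^*)|\le2^{1-k}.$$
Thus $(y_m^*)$ is not weak-Cauchy, a contradiction. ∎

*Proof of Theorem 1.3(b).* Suppose that a jointly (s.s.) family in $B$ has limits $w_k$ spanning $Z$. Its closed span $Y$ satisfies $Z\subset Y^{**}$. Write $z=\sum\alpha_kw_k$, and choose $k$ with $\alpha_k\ne0$. The sequence $(s^k_m)_m$ is weak\* null and weak-Cauchy in $Y^*$, but $z(s^k_m)=\alpha_k$ for every $m$. This contradicts Proposition 4.3. ∎
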